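# A short, self-contained proof of the ring construction of Neumaier graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abiad, Castryck, De Boeck, Khramova and van Veluw construct Neumaier graphs from a finite ring $R$ and a homomorphism $\mathbb F_q^*\to R^*$, and characterize when these graphs are strongly regular. We prove their theorem in full by direct counting, without quoting any result. One identity replaces both their structural analysis of graphs glued from several copies and their separate argument that strong regularity forces $R$ to be a field. It also shows that one condition in their characterization is redundant. An appendix, not needed for the proof, determines the strongly regular cases explicitly.

## 1. The theorem

A graph is *edge-regular* with parameters $(v,k,\lambda)$ if it has $v$ vertices and valency $k>0$, and adjacent vertices have $\lambda$ common neighbours. It is *strongly regular* if, in addition, distinct non-adjacent vertices have a constant number $\mu$ of common neighbours. A set of vertices is *$e$-regular* if every vertex outside it has exactly $e>0$ neighbours in it.

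A *Neumaier graph* with parameters $(v,k,\lambda;e,s)$ is a non-complete edge-regular graph with an $e$-regular clique of size $s$. It is *strictly Neumaier* if it is not strongly regular.

Let $R$ be a finite ring with $1\ne0$, not necessarily commutative. Let $\xi:\mathbb F_q^*\to R^*$ be a group homomorphism with $\xi(-1)=-1$, and set $\xi(0)=0$. Put
$$\psi(z)=\xi(z)-\xi(z-1),\qquad N(r)=|\psi^{-1}(r)|,\qquad b=N(1).$$
The map $\xi$ is multiplicative on all of $\mathbb F_q$ and satisfies $\xi(-x)=-\xi(x)$. Also $b\ge2$, since $\psi(0)=\psi(1)=1$.

Let $T=\{(\xi(x),x):x\in\mathbb F_q\}$, so that $T=-T$. Let $\Gamma$ be the Cayley graph of $(R\times\mathbb F_q,+)$ with connecting set $T\setminus\{0\}$. We call the sets $R\times\{x\}$ its *fibres*.

Suppose that $b=t|R|$ for an integer $t$, and choose permutations $\pi_1=\mathrm{id},\pi_2,\dots,\pi_t$ of $\mathbb F_q$. Take $t$ disjoint copies of $\Gamma$. For each $x\in\mathbb F_q$, form a *block* by taking the fibre $R\times\{\pi_i(x)\}$ from the $i$-th copy, for every $i$. The graph $\overline\Gamma$ is obtained by making each block a clique.

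**Theorem 1** ([1, Theorem 3.1]).

1. *$\Gamma$ is edge-regular with parameters $(q|R|,\,q-1,\,b-2)$. Its $q$ fibres partition it into $1$-regular cocliques of size $|R|$.*

*If $b=t|R|$ for an integer $t$, then the following hold for every choice of permutations.*

2. *$\overline\Gamma$ is a Neumaier graph with parameters $(bq,\,b+q-2,\,b-2;\,1,\,b)$.*
3. *$\overline\Gamma$ is strongly regular if and only if $t=1$ and $N$ is constant on $R\setminus\{1\}$. In that case its parameters are $\big(bq,\,b+q-2,\,b-2,\,\frac{b+q-2}{b-1}\big)$.*
4. *If $R$ is not a field, or $\xi:\mathbb F_q^*\to R^*$ is not surjective, then $\overline\Gamma$ is strictly Neumaier.*

### Previous work

Theorem 1 unifies the first construction of strictly Neumaier graphs, due to Greaves and Koolen [4], the construction of [2], and the case $e=1$ of a construction of Greaves and Tan [6]. The passage from $\Gamma$ to $\overline\Gamma$ is due to Evans, Goryainov, Konstantinova and Mednykh [3], and generalizes [5].

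To my knowledge, the only previous proof of Theorem 1 is that of [1]. It derives part 1 from an edge-transitivity lemma and quotes the gluing theorem of [3] for part 2. It proves parts 3 and 4 in three stages.

- **Excluding $t>1$.** A strictness criterion from [2, 3], extended to disconnected graphs, shows that strong regularity would make $\Gamma$ a disjoint union of complete graphs. Then $T$ is a subgroup, so $\xi$ is a ring homomorphism and hence injective. This gives $|R|\ge q=b$, a contradiction. The criterion has its own proof, which compares pairs of vertices in different copies with pairs at distance two in one copy.
- **Treating $t=1$.** Automorphisms move a non-adjacent pair to a standard position, where its common neighbours are counted.
- **Deducing part 4.** Using $t=1$, the constant value of $N$ is computed and compared with $N(0)$.

### What is new

The new observation is that the first stage is unnecessary. The obstruction to strong regularity is already visible inside a single copy of $\Gamma$, whatever $t$ is. Identity (3) below writes it as a sum of two non-negative terms. The first vanishes exactly when $t=1$. The second vanishes exactly when $R$ is a field and $\xi$ is surjective.

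Parts 3 and 4 therefore follow together. We need no strictness criterion, no analysis of the components of $\Gamma$, no additivity argument and no automorphisms. We also get a slightly stronger statement: **the condition $t=1$ in part 3 follows from the other condition.**

The counts $N(r)+2$ and $N(0)$ below appear in [1], and the verification of part 2 follows the idea of [3]. All three are proved here.

## 2. Proof of Theorem 1

### Step 1. Common neighbours in $\Gamma$

A vertex $u$ together with its neighbours forms the set $u+T$, which meets every fibre exactly once. So $\Gamma$ has valency $q-1$, and the fibres are $1$-regular cocliques.

If $u$ and $v$ lie in different fibres, then $v-u=(\xi(x)r,\,x)$ for a unique $x\ne0$ and a unique $r\in R$. Call $r$ the *type* of the pair. Every type occurs, and the pair is adjacent exactly when $r=1$.

The elements of $u+T$ are $u+(\xi(xz),xz)$ for $z\in\mathbb F_q$. Such an element lies in $v+T$ exactly when
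$$\xi(xz)-\xi(x)r=\xi(xz-x).$$
After cancelling the unit $\xi(x)$ on the left, this says $\psi(z)=r$. Hence
$$|(u+T)\cap(v+T)|=N(r).\tag{1}$$
This intersection contains both $u$ and $v$ if $r=1$, and neither otherwise. So the pair has $b-2$ common neighbours if $r=1$, and $N(r)$ if $r\ne1$. This proves part 1.

### Step 2. Common neighbours in $\overline\Gamma$

There are $q$ blocks, each of size $t|R|=b$. Every vertex has exactly one neighbour in each block other than its own, namely the one in its own copy of $\Gamma$. So the blocks are $1$-regular cliques and the valency is $(b-1)+(q-1)$. The graph is not complete, since $b,q\ge2$.

By $1$-regularity, the common neighbours of two vertices in one block are just the other $b-2$ vertices of that block. Every other edge is a pair of type $1$ in some copy.

Now let $u,v$ be a pair of any type $r$ in one copy. Their common neighbours outside their two blocks are exactly their common neighbours in $\Gamma$. In the block of $u$, the only candidate is the unique neighbour of $v$. It equals $u$ if $r=1$, and is a common neighbour otherwise. The same holds with $u$ and $v$ exchanged. So the number of common neighbours of $u$ and $v$ in $\overline\Gamma$ is
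$$b-2\quad\text{if }r=1,\qquad\qquad N(r)+2\quad\text{if }r\ne1.\tag{2}$$
This proves part 2.

### Step 3. One identity

Let $m=|\xi(\mathbb F_q^*)|$ and $n=|\ker\xi|$, so that $q=mn+1$. We have $\psi(z)=0$ exactly when $z\ne0$ and $1-1/z\in\ker\xi$. As $z$ runs over $\mathbb F_q^*$, the element $1-1/z$ takes every value except $1$ exactly once. Thus $N(0)=n-1$. Since $\sum_{r\ne1}N(r)=q-b$, we obtain
$$\sum_{r\ne1}\big(N(0)-N(r)\big)=(|R|-1)(n-1)-(q-b)=\big(b-|R|\big)+n\big(|R|-1-m\big).\tag{3}$$
Both terms on the right are non-negative, because $t\ge1$ and $\xi(\mathbb F_q^*)\subseteq R\setminus\{0\}$.

Suppose that $N$ is constant on $R\setminus\{1\}$. Then the left side of (3) is zero, so
$$t=1\qquad\text{and}\qquad \xi(\mathbb F_q^*)=R\setminus\{0\}.$$
The non-zero elements of $R$ are thus commuting units, so $R$ is a field and $\xi$ is surjective. Since $t=1$, every pair of distinct non-adjacent vertices has a type $r\ne1$. By (2), $\overline\Gamma$ is strongly regular with
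$$\mu=N(0)+2=n+1=\frac{q-1}{b-1}+1=\frac{b+q-2}{b-1}.$$

Conversely, if $\overline\Gamma$ is strongly regular, then $N$ is constant on $R\setminus\{1\}$ by (2), so all the conclusions of the previous paragraph hold. This proves parts 3 and 4. $\blacksquare$

**Remark.** The proof also locates the failure of strong regularity. If $t>1$, or $R$ is not a field, or $\xi$ is not surjective, then (3) gives an $r\ne1$ with $N(r)<N(0)$. In any one copy, the vertex $(0,0)$ then has more common neighbours with its non-neighbour $(0,1)$ than with its non-neighbour $(r,1)$.

## Appendix. The strongly regular cases

This appendix goes beyond Theorem 1 and is not used in its proof. Three strongly regular families are exhibited in [1, Section 4]: complete bipartite graphs, square lattice graphs, and collinearity graphs of certain generalized quadrangles. We show that there are no others.

I do not know an earlier statement of this result, although it may overlap with the literature on arc-transitive distance-regular covers of complete graphs. The proof uses the standard eigenvalue computation for such covers (cf. [7]) and the known congruence modulo $8$ for binary Kloosterman sums (cf. [8]). Both are derived below.

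**Theorem 2.** *Suppose that $|R|$ divides $b$. Then $\overline\Gamma$ is strongly regular if and only if one of the following holds:*

- *(a) $|R|=2$;*
- *(b) $\xi:\mathbb F_q\to R$ is an isomorphism of fields;*
- *(c) $q=a^2$ with $a$ even, and $\xi(x)=\sigma(x^{a+1})$ for a field isomorphism $\sigma:\mathbb F_a\to R$.*

*Proof.* In each of these cases $N$ is constant on $R\setminus\{1\}$, so $\overline\Gamma$ is strongly regular by Step 3. Indeed, in (a) that set has one element. In (b), $\psi$ is identically $1$. In (c), $\psi(z)=\sigma(z^a+z+1)$ takes every value $a$ times.

Conversely, let $\overline\Gamma$ be strongly regular, with $|R|>2$. By Step 3, $R$ is a field of order $b=m+1$, the map $\xi$ is surjective, and $N(r)=n-1$ for all $r\ne1$.

**Character sums.** Let $\eta$ be the canonical additive character of $\mathbb F_q$. For an additive character $\chi$ of $R$, and for $r\in R$, put
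$$S_\chi=\sum_{x\in\mathbb F_q}\chi(\xi(x))\eta(x),\qquad P(r)=\sum_{\xi(x)=r}\eta(x).$$
The sum $S_\chi$ is real because $\xi(-x)=-\xi(x)$, and it vanishes for trivial $\chi$. For non-trivial $\chi$, expand $S_\chi\overline{S_\chi}$ and use $\xi(xz)-\xi(xz-x)=\xi(x)\psi(z)$. This gives
$$S_\chi^2=q+\sum_{x\ne0}\eta(x)\sum_{r\in R}N(r)\chi(\xi(x)r)=q+(b-n+1)(S_\chi-1).$$
Since $q=(b-1)n+1$, the roots of this quadratic are $b$ and $1-n$. Let $D$ be the set of characters with $S_\chi=b$. Fourier inversion gives
$$bP(r)=(m+n)\sum_{\chi\in D}\overline{\chi(r)}+(1-n)\sum_{\chi\ne1}\overline{\chi(r)}.\tag{4}$$
At $r=0$, where $P(0)=1$, this reads $(m+n)|D|=q$.

**The size of $q$.** It follows that $m+n$ divides $m(m+n)-q=b(m-1)$. Since $0<m-1<m+n$, the numbers $m+n$ and $b$ have a common prime factor $p$. Hence $q$ and $b$ are both powers of $p$. As $b-1$ divides $q-1$, we have $q=b^d$ for some $d\ge1$.

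If $d=1$, then $N(1)=q$, so $\psi$ is identically $1$. Multiplying by $\xi(x)$ gives $\xi(xz)-\xi(xz-x)=\xi(x)$ for all $x,z$. So $\xi$ is additive, and (b) holds.

If $d\ge2$, then
$$\frac{m+n}{b}=2+\sum_{i=1}^{d-2}b^i$$
is a power of $p$ that exceeds $1$ and is congruent to $2$ modulo $b$. So $p=2$, and hence $4\mid b$. The only power of $2$ congruent to $2$ modulo $4$ is $2$, so $d=2$.

**The map $\xi$ when $d=2$.** The kernel of $\xi$ has order $b+1$. Thus $\xi(x)=\sigma(x^{b+1})$ for a multiplicative bijection $\sigma:\mathbb F_b\to R$. It remains to show that $\sigma$ is additive.

Let $\operatorname{tr}:\mathbb F_b\to\mathbb F_2$ be the trace, so that $\eta(x)=(-1)^{\operatorname{tr}(x+x^b)}$. Fix $r=\sigma(u)\ne0$. We have $n=b+1$, $m+n=2b$ and $|D|=b/2$, so (4) becomes
$$P(r)=b+1-4\,\big|\{\chi\in D:\chi(r)=-1\}\big|.\tag{5}$$

On the other hand, $P(r)$ is the sum of $\eta$ over the $b+1$ elements of norm $u$. Those with $\eta(x)=-1$ are the roots of the irreducible polynomials $X^2+sX+u$ over $\mathbb F_b$ with $\operatorname{tr}(s)=1$. For $s\ne0$, such a polynomial is irreducible exactly when $\operatorname{tr}(u/s^2)=1$. Writing $w=s^2$, we get
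$$P(r)=b+1-4\,\big|\{w\in\mathbb F_b^*:\operatorname{tr}(w)=\operatorname{tr}(u/w)=1\}\big|.\tag{6}$$

The involution $w\mapsto u/w$ preserves the set in (6). Its only fixed point in $\mathbb F_b^*$ is $\sqrt u$, which lies in that set exactly when $\operatorname{tr}(u)=1$. So the size of the set has parity $\operatorname{tr}(u)$. Comparing (5) and (6) yields
$$(-1)^{\operatorname{tr}(\sigma^{-1}(r))}=\prod_{\chi\in D}\chi(r),$$
and this also holds for $r=0$.

Thus $\operatorname{tr}\circ\,\sigma^{-1}$ is additive. For every $c\in\mathbb F_b$, the map
$$r\mapsto\operatorname{tr}\big(c\,\sigma^{-1}(r)\big)=\operatorname{tr}\big(\sigma^{-1}(\sigma(c)r)\big)$$
is therefore additive too. The trace form is non-degenerate, so $\sigma^{-1}$ is additive, and (c) holds. $\blacksquare$

**An application.** Let $\xi$ be the norm $\mathbb F_{a^d}\to\mathbb F_a$, where $a$ is even or $d$ is odd. By [1, Theorem 4.1], $a$ divides $b$, so $\overline\Gamma$ is defined. Apart from computed examples, [1] proves that $\overline\Gamma$ is strictly Neumaier in two situations:

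- when $a$ is odd and $2^{d-1}\ne1$ in $\mathbb F_a$;
- when $d\ge3$ and $a>15(d-1)^{13/3}$, using a Lang–Weil bound.

Theorem 2 shows that these graphs are strictly Neumaier whenever $a\ge3$ and $d\ge3$. It does not settle the stronger inequality $b>a$ suggested in [1].
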